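\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ga}{\gamma}
\newcommand{\at}{\tilde{a}}
\newcommand{\xt}{\tilde{x}}
\newcommand{\ev}{\mathrm{ev}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

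\title[Racah-Wilson polynomials attached to chains of root systems]
{Bispectrality of Racah-Wilson polynomials attached to chains of root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $n,\ell\geq1$ we construct a basis $P_\la(x)$ of the invariant Laurent
polynomials for the chain of root systems
$C_{n-1}\times A_{2n-1}^{\ell-1}\times C_n$, depending on $q$ and on $\ell+4$
further parameters. The polynomials are self-dual. They diagonalize two explicit
commutative algebras of difference operators with $(2n-1)\ell$ generators, one
acting on $x$ and the other on $\la$. They satisfy discrete and continuous
orthogonality relations whose weights and relative norms are products.
For $n=1$ they are the polynomials of Gasper and Rahman, the $q$-analogs of
Tratnik's Racah-Wilson polynomials. For every $n$ their averages are the
Koornwinder polynomials. This places the two multivariable Askey-Wilson
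theories inside a single one, and shows that the duality found by Geronimo and
Iliev comes from the double affine Hecke algebra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{se1}

The Askey-Wilson polynomials \cite{AW} satisfy one difference equation in the
variable and another one in the degree,
\begin{equation}\label{1.1}
L_xp_m(x)=f(m)p_m(x),\qquad L_mp_m(x)=g(x)p_m(x).
\end{equation}
They are therefore bispectral in the sense of Duistermaat and Gr\"unbaum
\cite{DG}. Each equation in \eqref{1.1} can be read off from the other, since on
a suitable lattice the variable and the degree may be interchanged.

There are two principal extensions of this picture to several variables. The
first consists of the Koornwinder polynomials \cite{Ko} and their discrete
version \cite{vDS}. Their weight is a product over a root system, so that all
pairs of variables interact with the same coupling constant. Their duality was
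proved by van Diejen \cite{vD} under a restriction on the parameters, and in
general by Sahi \cite{Sa}, who extended the Hecke algebra method of Cherednik
\cite{Ch}.

The second extension is due to Tratnik \cite{Tr}, and to Gasper and Rahman
\cite{GR1,GR2} for general $q$. Here the variables form a chain, only neighbors
interact, and each link has its own coupling constant. Geronimo and Iliev
\cite{GI} discovered a duality for these polynomials by means of Whipple's
transformation and deduced their bispectrality. Iliev \cite{Il} did the same
for general $q$. These polynomials have since been explained and generalized
through the recoupling theory of $\mathfrak{sl}_2$, see for instance
\cite{DGVV,GIV,CFGR}. In these works each site of the chain carries a single
variable.

This leaves two questions. Does the duality of \cite{GI} also come from a Hecke
algebra? Is there a theory containing both extensions, in which the sites of the
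chain carry root systems of higher rank? We show that the answer to both is yes.
For the chain
$$C_{n-1}\ \text{---}\ A_{2n-1}\ \text{---}\ \cdots\ \text{---}\ A_{2n-1}\
\text{---}\ C_n$$
with $\ell$ links, which has total rank $p=(2n-1)\ell$, we construct polynomials
$P_\la$ and lattice points $x(\mu)$, indexed by $\la,\mu\in\N_0^p$, such that
\begin{equation}\label{1.2}
P_\la(x(\mu))=\tilde P_\mu(\xt(\la)).
\end{equation}
The tilde refers to dual parameters. Every invariant Laurent polynomial in
$\xt(\la)$ is the eigenvalue of a difference operator in $x$, and conversely. To
our knowledge these polynomials are new for all $n\geq2$.

The idea is to represent the $k$-th link by a block of $M_k$ variables in
Sahi's algebra, with the usual roles of $q$ and $t$ exchanged. We restrict these
variables to $2n$ geometric progressions and take the endpoints of the
progressions as new coordinates. In these coordinates the operators no longer
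depend on the integers $M_k$, and $q^{M_k}$ becomes the coupling constant of the
link.

Several ingredients have antecedents. For fully symmetric polynomials, the
exchange of $q$ and $t$ appears in the work of Mimachi \cite{Mi}, and together
with continuation in the number of variables in that of Rains \cite{Ra1}.
Partially symmetric polynomials are studied in \cite{BDF,Sch}, and modules
related to ours in \cite{JM,DR}. The matrices in Section~\ref{se2} are of the
kind used by Hasegawa \cite{Ha}, and we extract commuting operators from them in
the manner of Nazarov and Sklyanin \cite{NS}. Our weight is a chain of
Gustafson's integrands \cite{Gu}, and for $\ell=1$ it underlies the integral
operators of \cite{Ra2}. In type $A$ there is a vector-valued relative of
\eqref{1.2}, due to Etingof and Varchenko \cite{EV}.

The operators are defined in Section~\ref{se2} and shown to commute in
Section~\ref{se3}. Section~\ref{se4} contains the construction of $P_\la$, the
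duality, and our main result, Theorem~\ref{main}. In Section~\ref{se5} we prove
orthogonality on a finite lattice and on a torus. As for nonsymmetric Koornwinder
polynomials, the pairing inverts the parameters in one argument. It is Hermitian
and positive on the lattice for a range of parameters on the unit circle, and it
becomes real as $q\to1$. For real $q$ it should be read as a biorthogonality. In
Section~\ref{se6} we recover the polynomials of Gasper-Rahman and of Koornwinder.
We have no closed formula for a general $P_\la$ when $n\geq2$. The smallest new
case is illustrated in the Appendix.

\section{Difference operators in $p$ variables}\label{se2}

\subsection{Parameters, variables and the lattice}

Fix $n,\ell\geq1$ and put $p=(2n-1)\ell$. We work over the field of rational
functions $\K=\mathbb{Q}(q,t,a,\at,c,\tau_1,\dots,\tau_\ell)$, and define $b$ and
$d$ by
\begin{equation}\label{par}
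ab\,t^n\tau_1\cdots\tau_\ell=q,\qquad abcd=t\at^2.
\end{equation}
The \emph{dual parameters} are obtained by keeping $q$ and $t$, exchanging $a$
and $\at$, and setting
$$\tilde b=ab/\at,\qquad \tilde c=ac/\at,\qquad \tilde d=ad/\at,\qquad
\tilde\tau_k=\tau_{\ell+1-k}.$$
This is an involution of $\K$. A tilde over an object means that it is formed
with the dual parameters. A bar means that all parameters and variables are
inverted.

The variables form an array $x=(x_{k,i})$, with rows $0\leq k\leq\ell$ and
columns $1\leq i\leq 2n$. The two outer rows satisfy
\begin{equation}\label{bdry}
\begin{gathered}
x_{0,1}=a,\qquad x_{0,2n}=b,\qquad x_{0,2j}\,x_{0,2j+1}=q\quad(1\leq j<n),\\
x_{\ell,2j-1}\,x_{\ell,2j}=q/t\quad(1\leq j\leq n).
\end{gathered}
\end{equation}
In an outer row, $j'$ denotes the index paired with $j$ in \eqref{bdry}. Let
$\cX$ be the variety of arrays which satisfy in addition
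\begin{equation}\label{det}
\prod_{i=1}^{2n}\frac{x_{k,i}}{x_{k-1,i}}=\tau_k\qquad(1\leq k\leq\ell).
\end{equation}
The rows carry root systems $\Sigma_0=C_{n-1}$, $\Sigma_k=A_{2n-1}$ for
$0<k<\ell$, and $\Sigma_\ell=C_n$. Namely, the monomials $x_k^\alpha$,
$\alpha\in\Sigma_k$, are the distinct ratios $x_{k,i}/x_{k,j}$ with $i\neq j$,
the entries $a$ and $b$ being omitted. Let $W$ be the product of their Weyl
groups, and let $\cP$ be the algebra of $W$-invariant Laurent polynomials on
$\cX$. It is a polynomial algebra in $p$ variables, and it is generated by the
power sums $\fp_{k,r}=\sum_ix_{k,i}^r$, $r\in\Z$.

The $p$ ratios $x_{k,i}/x_{k-1,i}$ with $i\geq2$ are coordinates on $\cX$.
Indeed, starting from $x_{0,2n}=b$ and using \eqref{bdry} we find the columns
$2n,2n-1,\dots,2$ in turn, and then \eqref{det} gives the first column. For
$\mu=(\mu_{k,i})\in\Z^p$ we define the point $x(\mu)\in\cX$ by
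\begin{equation}\label{latt}
x_{k,i}=q^{\mu_{k,i}}x_{k-1,i}\qquad(1\leq k\leq\ell,\ 2\leq i\leq2n).
\end{equation}
We write $\La=\N_0^p$, $|\mu|=\sum\mu_{k,i}$ and
$\La_N=\{\mu\in\La:|\mu|\leq N\}$.

\begin{Remark}\label{dense}
Modulo the group generated by $q$ and the $\tau_k$, the entries in the
successive columns of $x(\mu)$ are congruent to
$a,(at)^{-1},at,(at^2)^{-1},\dots,(at^n)^{-1}$. Hence $\cP$ separates the points
$x(\mu)$, and no factor $1-q^rx_{k,i}/x_{k,j}$ with $i\neq j$ vanishes at them.
Both facts persist when the $\tau_k$ are specialized to powers of $q$. An element
of $\K$ which vanishes at $\tau_k=q^{M_k}$ for all large integers $M_k$ is zero.
So is a rational function on $\cX$ which vanishes at $x(\mu)$ for all
$\mu\in\La$. We refer to the last two facts as \emph{continuation}.
\end{Remark}

For $1\leq k\leq\ell$ and $0\neq s\in\Z$ put
\begin{equation}\label{pi}
\pi^+_{k,j}=\frac{\prod_i(1-x_{k,j}/x_{k-1,i})}{\prod_{i\neq j}(1-x_{k,j}/x_{k,i})},
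\qquad
\pi^-_{k,j}=\frac{\prod_i(1-x_{k,i}/x_{k-1,j})}
{\prod_{i\neq j}(1-x_{k-1,i}/x_{k-1,j})},
\end{equation}
$$h_{k,s}=\sum_j\pi^-_{k,j}\,x_{k-1,j}^s,\qquad
\psi_{k,s}=\frac{\fp_{k-1,s}-\fp_{k,s}}{1-q^s}.$$

\begin{Lemma}\label{gen}
The functions $h_{k,s}$ belong to $\cP$ and generate it.
\end{Lemma}

\begin{proof}
Expand the partial fraction decomposition
\begin{equation}\label{pf}
\prod_i\frac{1-wx_{k,i}}{1-wx_{k-1,i}}
=\tau_k+\sum_j\frac{\pi^-_{k,j}}{1-wx_{k-1,j}}
\end{equation}
at $w=0$ and at $w=\infty$, and take logarithms. This shows that the $h_{k,s}$
generate the same algebra as the $\psi_{k,s}$. By \eqref{bdry},
\begin{equation}\label{top}
\sum_{k=1}^\ell(\psi_{k,s}+\psi_{k,-s})
=\frac{t^s-1}{1-q^s}\,\fp_{\ell,s}+\text{const}.
\end{equation}
So this algebra contains every $\fp_{\ell,s}$, and then every $\fp_{k,s}$.
\end{proof}

\subsection{The operators $\cD_{k,s}$}

For the moment we impose \eqref{bdry} but not \eqref{det}. Let $E_{k,j}$ be the
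shift $x_{k,j}\mapsto qx_{k,j}$. In an outer row it also divides $x_{k,j'}$ by
$q$. For $0<k<\ell$ let $E_k=\mathrm{diag}(E_{k,1},\dots,E_{k,2n})$. To the links
we attach the $2n\times2n$ matrices
\begin{equation}\label{RL}
(R_k)_{ij}=\frac{\pi^+_{k,j}}{1-x_{k,j}/x_{k-1,i}},\qquad
(L_k)_{ij}=\frac{\pi^-_{k,j}}{1-x_{k,i}/x_{k-1,j}}.
\end{equation}
To the ends we attach the functions
$$A(z)=\frac{(1-a/z)(1-b/z)}{1-z^{-2}},\qquad
C(z)=\frac{(1-cz)(1-dz)}{1-tz^2},$$
and the matrices $K_0$, $K_\ell$ which act on a vector $F=(F_j)$ of functions by
\begin{equation}\label{KK}
\begin{split}
(K_0F)_j&=F_j+A(x_{0,j})\,(E_{0,j}F_{j'}-F_j),\\
(K_\ell F)_j&=F_j+C(x_{\ell,j}/q)\,(E_{\ell,j}^{-1}F_{j'}-F_j).
\end{split}
\end{equation}
Since $A(a)=A(b)=0$, we read $(K_0F)_j=F_j$ for $j=1,2n$. All these matrices are
invertible. A direct check gives $K_0^{-1}=\bar K_0$ and
$K_\ell^{-1}=\bar K_\ell$, and the inversion formula for Cauchy matrices gives
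$R_k^{-1}=\bar L_k$. We define
\begin{equation}\label{mon}
\begin{split}
\cM_k={}&(E_k^{-1}R_{k+1})\cdots(E_{\ell-1}^{-1}R_\ell)\;K_\ell\;
(L_\ell E_{\ell-1})\cdots(L_2E_1)L_1\\
&\times K_0\;\bar R_1(E_1^{-1}\bar R_2)\cdots(E_{k-1}^{-1}\bar R_k),
\end{split}
\end{equation}
\begin{equation}\label{Dks}
\cD_{k,s}=(\at\,\tau_{k+1}\cdots\tau_\ell)^s
\sum_{i,j}\pi^+_{k,i}\,(\cM_k^{-s})_{ij}
\qquad(1\leq k\leq\ell,\ s\neq0).
\end{equation}

\begin{Proposition}\label{pres}
Each $\cD_{k,s}$ is a difference operator on $\cX$, and it preserves $\cP$.
\end{Proposition}

\begin{proof}
In \eqref{mon} each inner row is shifted once up and once down. Hence the
products \eqref{det} are preserved.

Let $\cP'$ be the algebra of $W$-invariant Laurent polynomials in arrays subject
only to \eqref{bdry}. Let $\cV_k$ be the set of vectors $(F(x_{k,j}))_j$ with
$F\in\cP'[z^{\pm1}]$. For any Laurent polynomial $G$, the divided difference
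$\sum_jG(v_j)/\prod_{i\neq j}(1-v_j/v_i)$ is a symmetric Laurent polynomial in
$v$. Also, a symmetric Laurent polynomial in all but one entry of a row is a
Laurent polynomial over $\cP'$ in the omitted entry. It follows that $R_k$ and
$\bar R_k$ map $\cV_k$ to $\cV_{k-1}$, that $L_k$ and $\bar L_k$ map $\cV_{k-1}$
to $\cV_k$, and that $F\mapsto\sum_i\pi^+_{k,i}F_i$ maps $\cV_k$ to $\cP'$. The
matrices $E_k^{\pm1}$ preserve $\cV_k$, because
$E_{k,j}^{\pm1}\fp_{k,r}=\fp_{k,r}+(q^{\pm r}-1)x_{k,j}^r$.

For $F\in\cV_\ell$ write $F_j=G(z)$, where $z=x_{\ell,j}/q$ and the coefficients
of $G$ are polynomials in the power sums of the entries other than
$x_{\ell,j},x_{\ell,j'}$. Then $E_{\ell,j}^{-1}F_{j'}=G(1/(tz))$, and
$G(1/(tz))-G(z)$ is divisible by $1-tz^2$. Thus $K_\ell^{\pm1}$ preserve
$\cV_\ell$. In the same way, for $F\in\cV_0$ and $1<j<2n$ we get
$(K_0^{\pm1}F)_j=F_j+(1-a/z)(1-b/z)H(z)$, with $z=x_{0,j}$ and
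$H\in\cP'[z^{\pm1}]$. This formula also holds for $j=1,2n$, so $K_0^{\pm1}$
preserve $\cV_0$.
\end{proof}

For $D$ in the algebra generated by the $\cD_{k,s}$ we write
$$(Dg)(x(\mu))=\sum_{\nu\in\Z^p}D(\mu,\nu)\,g(x(\nu)).$$
By Remark~\ref{dense} the entries $\cD_{k,s}(\mu,\nu)$ are well defined, also at
$\tau_k=q^{M_k}$. They are Laurent polynomials in $c$.

\section{Words and the Hecke algebra}\label{se3}

\subsection{The theorems of Noumi and Sahi}

On Laurent polynomials in $z_1,\dots,z_M$ consider the operators
$T_r=1+\ga_r(s_r-1)$, $0\leq r\leq M$. Here $s_0$ inverts $z_1$, $s_M$ replaces
$z_M$ by $1/(tz_M)$, each remaining $s_r$ exchanges $z_r$ and $z_{r+1}$, and
$$\ga_0=A(z_1),\qquad \ga_r=\frac{z_{r+1}-qz_r}{z_{r+1}-z_r}\quad(0<r<M),\qquad
\ga_M=C(z_M).$$
Each $\bar\ga_r$ is a constant multiple of $\ga_r$, and $T_r^{-1}=\bar T_r$. Let
$\HH$ be the algebra generated by the $T_r^{\pm1}$ and the $z_i^{\pm1}$, and put
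$$Y_i^\circ=\at q^{i-1}\,(T_{i-1}^{-1}\cdots T_1^{-1})
(T_0^{-1}T_1^{-1}\cdots T_M^{-1})(T_{M-1}\cdots T_i).$$

\begin{Theorem}[\cite{No,Sa}, see also \cite{St,Mac}]\label{sahi}
The $T_r$ satisfy the braid relations of affine type $C$. The $Y_i^\circ$
commute. Together with $T_1,\dots,T_{M-1}$, either set of elements $z_i$ or
$Y_i^\circ$ satisfies the relations of the affine Hecke algebra of $GL_M$. The
algebra $\HH$ is spanned by the elements $g(z)\,T\,f(Y^\circ)$, where $f,g$ are
Laurent polynomials and $T$ is a word in $T_0,\dots,T_{M-1}$. There is an
anti-isomorphism $\omega:\HH\to\tilde\HH$ such that
$$\omega(z_i)=\tilde Y_i^\circ,\qquad\omega(Y_i^\circ)=z_i,\qquad
\omega(T_r)=\tilde T_r\quad(r<M).$$
\end{Theorem}

In the notation of \cite{Sa} the variables are $1/z_M,\dots,1/z_1$, the
generators are scalar multiples of $T_M^{-1},\dots,T_0^{-1}$, and $q$ and $t$ are
interchanged. The theorem holds for all nonzero values of the parameters with $t$
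not a root of unity.

Let $\Theta=T_1(T_2T_1)\cdots(T_{M-1}\cdots T_1)$ and
$Y_i=\Theta Y_i^\circ\Theta^{-1}$. Then
\begin{equation}\label{Y}
Y_{M+1-r}=\at q^{M-r}S_r^{-1},\qquad
S_r=(T_r\cdots T_{M-1})(T_M\cdots T_1T_0)(T_1^{-1}\cdots T_{r-1}^{-1}).
\end{equation}
To see this, put $U=T_{M-1}\cdots T_1$. Then $\Theta U^{-1}$ commutes with $T_M$
and $U^{-1}\Theta$ commutes with $T_0$, which gives \eqref{Y} for $r=M$. The
other cases follow from $Y^\circ_{i+1}=qT_i^{-1}Y_i^\circ T_i^{-1}$ and
$\Theta T_i\Theta^{-1}=T_{M-i}$.

Let $\ev$ denote evaluation at $(a,aq,\dots,aq^{M-1})$. We have
$\ev\circ T_r=\ev$ for $r<M$, and $T_r1=1$ for all $r$. On the spanning elements
of Theorem~\ref{sahi} this gives $\ev(H1)=\widetilde{\ev}(\omega(H)1)$. Taking
$H=f(Y^\circ)\Theta^{-1}g(z)$ we obtain
\begin{equation}\label{sym}
\ev\bigl(f(Y)g\bigr)=\widetilde{\ev}\bigl(g(\tilde Y)f\bigr)
\end{equation}
for all Laurent polynomials $f$ and $g$.

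\subsection{Restriction to words}\label{ss3.2}

Let $\bM=(M_1,\dots,M_\ell)$ be positive integers with sum $M$, and specialize
$\tau_k=q^{M_k}$. We call this the \emph{integer case}. Divide the positions
$1,\dots,M$ into consecutive \emph{blocks} of sizes $M_1,\dots,M_\ell$. The dual
blocks have sizes $M_\ell,\dots,M_1$.

Take a word of length $M$ in the letters $1,\dots,2n$. For $i\geq2$ let
$\mu_{k,i}$ be the number of letters $i$ in block $k$, and let $x=x(\mu)$. The
resulting $\mu$ fill the set
$$\La_\bM=\{\mu\in\La:\textstyle\sum_i\mu_{k,i}\leq M_k\text{ for all }k\}.$$
Replace the successive occurrences of each letter $i$ by
$x_{0,i},qx_{0,i},q^2x_{0,i},\dots$. This turns the word into a point $z$, whose
block $k$ consists of the $2n$ progressions
\begin{equation}\label{prog}
x_{k-1,i},\ qx_{k-1,i},\ \dots,\ x_{k,i}/q.
\end{equation}
Let $\Omega$ be the set of these points. Evaluation at the word $11\cdots1$ is
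$\ev$.

By \eqref{bdry} the reflections act on words as follows. For $0<r<M$, $s_r$
exchanges two adjacent letters, unless they are equal, in which case $\ga_r=0$.
The reflection $s_M$ changes the last letter by $2j-1\leftrightarrow2j$. The
reflection $s_0$ changes the first letter by $2j\leftrightarrow2j+1$, unless that
letter is $1$ or $2n$, in which case $\ga_0=0$. The $\ga_r$ have no poles and no
other zeros on $\Omega$. Consequently $\HH$ acts on functions on $\Omega$.

Let $e$ be the idempotent in the algebra generated by the $T_r$ inside the blocks
which satisfies $eT_r=T_re=e$ for these $r$. Its image consists of the functions
which are symmetric in each block. On $\Omega$ these are the functions of
$\mu\in\La_\bM$. For a position $m$ in block $k$ put
$$\varpi_m^+=(1-q)\prod_{m'\neq m}\frac{z_{m'}-qz_m}{z_{m'}-z_m},\qquad
\varpi_m^-=(1-q)\prod_{m'\neq m}\frac{z_m-qz_{m'}}{z_m-z_{m'}},$$
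where $m'$ runs over that block. Let $h^\sharp_{k,s}=\sum_m\varpi^-_mz_m^s$, with
the sum over block $k$. As in Lemma~\ref{gen}, the $h^\sharp_{k,s}$ generate the
Laurent polynomials symmetric in each block.

On the progressions \eqref{prog} these products telescope. We find that
$\varpi^+_m=\pi^+_{k,j}$ if $z_m$ is the last term of the $j$-th progression,
that $\varpi^-_m=\pi^-_{k,j}$ if it is the first term, and that all other
$\varpi_m^\pm$ vanish. If the $j$-th progression is empty then
$\pi^\pm_{k,j}=0$. In particular $h^\sharp_{k,s}=h_{k,s}(x(\mu))$ on $\Omega$.

\begin{Lemma}\label{key}
In the integer case $\cD_{k,s}(\mu,\nu)=0$ for $\mu\in\La_\bM$ and
$\nu\notin\La_\bM$. On functions on $\La_\bM$ we have
$\cD_{k,s}=\tilde h^\sharp_{\ell+1-k,s}(Y)$.
\end{Lemma}

\begin{proof}
Let block $k$ occupy the positions $r,\dots,r'$. Suppose that $F$ is symmetric in
each block, except that the \emph{marked} position $r'$ is left out. Let
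$F^{(m)}$ be the result of exchanging $z_m$ with the marked variable. Then
\begin{equation}\label{pass}
T_r\cdots T_{r'-1}F=\sum_m\frac{\varpi_m^+F^{(m)}}{1-qz_m/z_r},\qquad
eF=\sum_m\frac{\varpi_m^+F^{(m)}}{1-q^{M_k}}.
\end{equation}
In the first formula, the coefficients of $F^{(r)}$ and $F^{(r+1)}$ each come
from a single term in the expansion of the product. By the braid relations the
left side is symmetric in $z_{r+1},\dots,z_{r'}$, and this gives the other
coefficients. The second formula is the usual Hall-Littlewood symmetrization. If
instead the marked position is $r$, then in the same way
\begin{equation}\label{pass2}
T_{r'-1}\cdots T_rF=\sum_m\frac{\varpi_m^-F^{(m)}}{1-qz_{r'}/z_m},\qquad
eF=\sum_m\frac{\varpi_m^-F^{(m)}}{1-q^{M_k}}.
\end{equation}

On $\Omega$ such an $F$ depends only on the array $x$ and on the marked letter
$j$. We regard it as a vector $(F_j(x))_j$, whose $j$-th entry is defined when the
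letter $j$ occurs in the block. Restricted to $\Omega$, the first formulas in
\eqref{pass} and \eqref{pass2} say that the two products act as the matrices
$R_k$ and $L_k$. Letters absent from the block get coefficient zero. Since
$T_i^{-1}=\bar T_i$, the product $T_r^{-1}\cdots T_{r'-1}^{-1}$ acts as
$\bar R_k$. When the marked position is $1$ or $M$, the operator $T_0$ or $T_M$
acts as $K_0$ or $K_\ell$. Finally, if a marked letter $j$ at the end of block
$k$ is counted instead as the first letter of block $k+1$, then $x_{k,j}$ is
divided by $q$.

The word $S_{r'}$ in \eqref{Y} carries the marked position to the right end, then
to the left end, and then back. Reading it block by block we obtain
\eqref{mon}. By the second formula in \eqref{pass},
$$\cD_{k,s}=(1-q^{M_k})\,e\,Y_{M+1-r'}^s\,e,$$
and no term with $\nu\notin\La_\bM$ occurs. The elements $Y_i$, $T_{M-i}$ satisfy
the same relations as $z_i$, $T_i$, and $M+1-r'$ is the first position of the
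dual block $\ell+1-k$. So the second formula in \eqref{pass2} shows that the
right side equals $\tilde h^\sharp_{\ell+1-k,s}(Y)\,e$.
\end{proof}

For $N\in\N$ we shall also consider the \emph{truncation}
\begin{equation}\label{trunc}
c=q^Nbt^n.
\end{equation}
This condition is invariant under the tilde and under the bar.

\begin{Lemma}\label{span}
In the integer case, for every $z\in\Omega$ there is a Laurent polynomial $f$
such that $\ev(f(Y)g)=g(z)$ for all $g$. If this is required only for $g=eg$,
then $f$ can be taken symmetric in each dual block. Under \eqref{trunc} the same
holds for words with at most $N$ letters different from $1$.
\end{Lemma}

\begin{proof}
By Theorem~\ref{sahi}, the functionals $\ev\circ f(Y)$ are the same as the
functionals $\ev\circ H$, $H\in\HH$. They are combinations of evaluations at
points of $\Omega$. Since $\HH$ contains the $z_i$, the space which they form is
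spanned by such evaluations. If it contains evaluation at $z$ and
$\ga_r(z)\neq0$, then it contains evaluation at $s_rz$. Any word can be reached
from $11\cdots1$ by such moves, without ever decreasing the number of letters
different from $1$. Under \eqref{trunc} the only new zeros are those of $\ga_M$
at words which end in $1$ and have exactly $N$ other letters. This proves the
first and the last assertion.

For the second one, $\ev\circ f(Y)e=\ev\circ ef(Y)e$, and $ef(Y)e=f^+(Y)e$ with
$f^+$ symmetric in each dual block.
\end{proof}

\subsection{The commutative algebra $\cA_x$}

We return to generic $\tau_k$.

\begin{Theorem}\label{comm}
There is a unique algebra homomorphism $f\mapsto D_f$ from $\tilde\cP$ to
difference operators which sends $\tilde h_{\ell+1-k,s}$ to $\cD_{k,s}$. Its
image $\cA_x$ is thus commutative. Moreover:
\begin{itemize}
\item[(i)] $D_f(\mu,\nu)=0$ when $\mu\in\La$ and $\nu\notin\La$;
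\item[(ii)] $(D_fg)(x(0))=(\tilde D_gf)(\xt(0))$ for all $f\in\tilde\cP$ and
$g\in\cP$;
\item[(iii)] for each $\mu\in\La$ there is a monomial $f$ in the
$\tilde h_{k,s}$ with $D_f(0,\mu)\neq0$. If $|\mu|\leq N$, it can be chosen so
that this remains true under \eqref{trunc}.
\end{itemize}
\end{Theorem}

\begin{proof}
In the integer case, let $f$ be a Laurent polynomial which vanishes on
$\tilde\Omega$. By \eqref{sym}, $\ev(f'(Y)f(Y)g)=0$ for all $f'$ and $g$.
Lemma~\ref{span} shows that $f(Y)$ acts as zero on functions on $\Omega$.

Now let $Q$ be a polynomial over $\K$ in noncommuting variables which vanishes on
the generators $\tilde h_{\ell+1-k,s}$. Clear the denominators of its
coefficients. In every integer case $Q(\tilde h^\sharp)$ vanishes on
$\tilde\Omega$. By Lemma~\ref{key}, the entries $Q(\cD)(\mu,\nu)$ with
$\mu\in\La_\bM$ are then zero. By continuation $Q(\cD)=0$, so the homomorphism
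exists.

It suffices to prove (i) and (ii) for monomials in the generators. For these they
follow by continuation from Lemma~\ref{key} and \eqref{sym}. For (iii), choose
$\bM$ with $\mu\in\La_\bM$. Lemmas~\ref{key} and \ref{span} provide a monomial
$f$ for which $D_f(0,\mu)$ is nonzero at $\tau_k=q^{M_k}$.
\end{proof}

\section{Bispectrality}\label{se4}

\subsection{Duality}

Let $B(f,g)$ be the common value in Theorem~\ref{comm}(ii). For $g\in\cP$ define
a finitely supported function on $\La$ by $\cF g(\la)=\tilde D_g(0,\la)$, so that
$$B(f,g)=\sum_{\la\in\La}\cF g(\la)\,f(\xt(\la)).$$
Since $B(f',D_fg)=B(f'f,g)$, and $\tilde\cP$ separates the points $\xt(\la)$, we
have
\begin{equation}\label{four}
\cF(D_fg)(\la)=f(\xt(\la))\,\cF g(\la).
\end{equation}
This is the analog of the Fourier transform in \cite{Ch}.

\begin{Lemma}\label{bij}
The map $\cF$ is a bijection from $\cP$ onto the space of finitely supported
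functions on $\La$.
\end{Lemma}

\begin{proof}
Let $\la\in\La$. By the dual of Theorem~\ref{comm}(iii) there is $g$ with
$\cF g(\la)\neq0$. Choose $f$ with $f(\xt(\nu))=\delta_{\la\nu}$ for all $\nu$ in
the support of $\cF g$. By Proposition~\ref{pres} and \eqref{four},
\begin{equation}\label{constr}
D_fg/\cF g(\la)
\end{equation}
is an element of $\cP$ whose image is the delta function $\delta_\la$. Thus $\cF$
is onto, and so is $\tilde\cF$. In particular, for each $\mu\in\La$ there is $f$
with $B(f,g)=g(x(\mu))$ for all $g$. If $\cF g=0$, then $g$ therefore vanishes at
all these points, and $g=0$.
\end{proof}

\begin{Definition}
For $\la\in\La$ we put $P_\la=\cF^{-1}\delta_\la$. Equivalently,
$B(f,P_\la)=f(\xt(\la))$ for all $f\in\tilde\cP$.
\end{Definition}

Formula \eqref{constr} computes $P_\la$ in finitely many steps.

\begin{Theorem}\label{dual}
The polynomials $P_\la$ form a basis of $\cP$, with $P_0=1$ and $P_\la(x(0))=1$.
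For all $\la,\mu\in\La$,
$$P_\la(x(\mu))=\tilde P_\mu(\xt(\la)).$$
\end{Theorem}

\begin{proof}
Both sides equal $B(\tilde P_\mu,P_\la)$. The rest follows from Lemma~\ref{bij}
and $\cF1=\delta_0$.
\end{proof}

\subsection{The dual algebra $\cA_\la$}

The substitution $\xt=\xt(\la)$ turns the operators $\tilde D_g$, $g\in\cP$, into
difference operators in $\la$ whose coefficients are rational in the
$q^{\la_{k,i}}$. They form a commutative algebra $\cA_\la$. By
Theorem~\ref{comm}(i) they act on functions on $\La$, and no boundary conditions
are needed.

\begin{Theorem}\label{main}
The algebras $\cA_x$ and $\cA_\la$ are polynomial algebras on $(2n-1)\ell$
generators, and the polynomials $P_\la(x)$ diagonalize both. For all
$f\in\tilde\cP$, $g\in\cP$ and $\la\in\La$,
\begin{subequations}\label{bisp}
\begin{align}
D_f\,P_\la(x)&=f(\xt(\la))\,P_\la(x),\label{bispa}\\
\sum_{\nu\in\La}\tilde D_g(\la,\nu)\,P_\nu(x)&=g(x)\,P_\la(x).\label{bispb}
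\end{align}
\end{subequations}
Equations \eqref{bispa} and $P_\la(x(0))=1$ determine $P_\la$ in $\cP$.
\end{Theorem}

\begin{proof}
Equation \eqref{bispa} follows from \eqref{four}. The points $\xt(\la)$ are
separated by $\tilde\cP$ and are Zariski dense. This gives the uniqueness of
$P_\la$ and the injectivity of $f\mapsto D_f$. Now write \eqref{bispa} for
$\tilde P_\mu$, evaluate it at $\xt(\la)$ and apply Theorem~\ref{dual}. We get
\eqref{bispb} at $x=x(\mu)$ for every $\mu\in\La$, and hence for all $x$.
\end{proof}

\section{Orthogonality}\label{se5}

\subsection{The weight}

Let $G$ be a symbol subject to $G(y/q)=(1-y)G(y)$, and put
\begin{equation}\label{Delta}
\Delta(x)=\frac{\prod_{k=1}^\ell\prod_{i,j=1}^{2n}G(x_{k,j}/x_{k-1,i})\;
\prod_{i=1}^{2n}G(cx_{\ell,i}/q)\,G(dx_{\ell,i}/q)}
{\prod_{k=0}^\ell\prod_{\alpha\in\Sigma_k}G(x_k^\alpha)}.
\end{equation}
For $\mu\in\La$ define $\rho(\mu)=\Delta(x(\mu))/\Delta(x(0))$. The ratio is
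computed factor by factor from $G(q^my)/G(y)=1/(qy;q)_m$, so $\rho(\mu)$ is a
finite product of $q$-shifted factorials and their inverses. We have
\begin{equation}\label{bal}
\begin{split}
\Delta\,\pi^+_{k,j}&=E_{k,j}^{-1}\bigl(\Delta\,\pi^-_{k+1,j}\bigr)
\qquad(0<k<\ell),\\
\Delta\,\pi^+_{\ell,j}\,C(x_{\ell,j}/q)
&=E_{\ell,j}^{-1}\bigl(\Delta\,\pi^+_{\ell,j'}\,C(x_{\ell,j'}/q)\bigr),\\
\Delta\,\pi^-_{1,j}\,A(x_{0,j})
&=E_{0,j}\bigl(\Delta\,\pi^-_{1,j'}\,A(x_{0,j'})\bigr)\qquad(1<j<2n).
\end{split}
\end{equation}
Indeed, shifting the factors of \eqref{Delta} attached to the links produces the
numerators in \eqref{pi}, and shifting those attached to the roots produces the
denominators. In an outer row the long roots are shifted twice, which accounts
also for the denominators of $A$ and $C$. The numerator of $C$ comes from the
factors containing $c$ and $d$. The numerator of $A$ cancels against two factors
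of $\pi^-_{1,j}$.

\begin{Lemma}\label{adj}
For $\mu,\nu\in\La$ and $f\in\tilde\cP$ we have $\overline{\rho(\mu)}=\rho(\mu)$
and
\begin{equation}\label{adjf}
\rho(\mu)\,D_f(\mu,\nu)=\rho(\nu)\,\overline{D_{\bar f}(\nu,\mu)}.
\end{equation}
\end{Lemma}

\begin{proof}
By continuation we may work in the integer case. The functions
$\ga_r/(s_r\ga_r)$ are the ratios of Cherednik's weight function under the $s_r$
(see \cite{St}), so they define a cocycle of the affine Weyl group. The point
$(a,\dots,aq^{M-1})$ has trivial stabilizer. Hence there is a function $\varrho$
on $\Omega$ with $\varrho(11\cdots1)=1$ and
\begin{equation}\label{rev}
\varrho(z)\ga_r(z)=\varrho(s_rz)\ga_r(s_rz)\qquad(z,s_rz\in\Omega).
\end{equation}
It is invariant under the bar. The $T_r$, and therefore also $e$, are symmetric
for the bilinear form with weight $\varrho$.

Let $w(x)$ be the sum of $\varrho$ over the words with array $x$. By \eqref{pass}
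and the symmetry of $e$, those words in which block $k$ ends with the letter $j$
contribute $w(x)\pi^+_{k,j}/(1-q^{M_k})$. The same holds for the first letter,
with $\pi^-_{k,j}$. Now move the boundary between two blocks by one position, or
apply \eqref{rev} with $r=M$ or $r=0$. We find that $w/\prod_k(q;q)_{M_k}$
satisfies the same relations \eqref{bal} as $\Delta$. These three moves connect
all arrays arising from $\Omega$, for all divisions into $\ell$ possibly empty
blocks. Hence $w(x(\mu))=\rho(\mu)$.

Since $\bar T_r=T_r^{-1}$, the $T_r$ are unitary for the form
$\sum\varrho\,F_1\bar F_2$, and so are the $Y_i$. The adjoint of $f(Y)$ is
therefore $\bar f(Y)$, which is \eqref{adjf}.
\end{proof}

\subsection{The Racah inner product}

Assume the truncation \eqref{trunc}. We have $cx_{\ell,1}/q=q^{N-|\mu|}$ at
$x(\mu)$. Thus $\rho(\mu)$ is finite and nonzero for $\mu\in\La_N$, and it
vanishes on the rest of $\La$. The polynomials $P_\la$, $\la\in\La_N$, remain well
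defined. This follows from \eqref{constr} and Theorem~\ref{comm}(iii), since the
points $\xt(\nu)$ do not involve $c$. Put
$$\langle g_1,g_2\rangle=\sum_{\mu\in\La_N}\rho(\mu)\,g_1(x(\mu))\,
\overline{g_2(x(\mu))}.$$

\begin{Theorem}\label{orth}
The $P_\la$, $\la\in\La_N$, form a basis of the functions on $\La_N$, and
\begin{equation}\label{norm}
\langle P_\la,P_\nu\rangle=\delta_{\la\nu}\,
\frac{\langle1,1\rangle}{\tilde\rho(\la)}\qquad(\la,\nu\in\La_N).
\end{equation}
\end{Theorem}

\begin{proof}
By \eqref{adjf}, $D_f$ acts on functions on $\La_N$ and has adjoint $D_{\bar f}$.
The $P_\la$ are nonzero eigenvectors with distinct joint eigenvalues, so they
form an orthogonal basis. Let $\Phi=(P_\la(x(\mu)))$ and $\Phi^*=\bar\Phi^{T}$,
and view $\rho$ and $\tilde\rho$ as diagonal matrices. Then $H=\Phi\rho\Phi^*$ is
diagonal. By duality $H'=\Phi^*\tilde\rho\Phi$ is diagonal too. Now
$H\tilde\rho\Phi=\Phi\rho H'$, and the column $\mu=0$ of $\Phi$ consists of ones.
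Hence $H_{\la\la}\tilde\rho(\la)$ is independent of $\la$.
\end{proof}

When all parameters lie on the unit circle, the bar is complex conjugation.

\begin{Proposition}\label{pos}
Let $t=q^\theta$, $b=q^\beta$, $d=q^\delta$ and $\tau_k=q^{M_k}$, with real
exponents. If $|\delta|<1$ and $\theta,\beta,M_1,\dots,M_\ell$ are large compared
with $N$, then $\rho>0$ on $\La_N$ for all $q\neq1$ on the unit circle which are
close enough to $1$.
\end{Proposition}

\begin{proof}
Up to terms of size $O(N)$, the exponent of $q$ is $\beta+(n-j)\theta$ in column
$2j$ and its negative in column $2j+1$, $j\geq1$. For $x_{k,1}$ it is
$-\beta-n\theta-M_{k+1}-\dots-M_\ell$. The numerator and denominator of
$\rho(\mu)$ have equally many factors $1-q^y$, and none of the $y$ vanishes in
our range. So $\rho(\mu)$ has a nonzero limit as $q\to1$, whose sign is constant
in this range. We may therefore take the $M_k$ to be integers. Then $\rho(\mu)$
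is a sum of products of ratios $\ga_r(z)/\ga_r(s_rz)$. Write $a=q^\alpha$ and
$c=q^\sigma$. For $0<r<M$, $r=0$ and $r=M$ these ratios tend respectively to
$$\frac{\xi-1}{\xi+1},\qquad
-\frac{(\alpha-\zeta)(\beta-\zeta)}{(\alpha+\zeta)(\beta+\zeta)},\qquad
-\frac{(\sigma+\eta)(\delta+\eta)}{(\sigma+\eta')(\delta+\eta')},$$
where $\xi,\zeta,\eta,\eta'$ are the exponents of $z_{r+1}/z_r$, $z_1$, $z_M$ and
$1/(tz_M)$. We have $|\xi|>1$ and $\beta<|\zeta|<|\alpha|$. The numbers
$\sigma+\eta$ and $\sigma+\eta'$ are positive, while $\delta+\eta$ and
$\delta+\eta'$ have opposite signs. So all three limits are positive.
\end{proof}

\begin{Remark}
Fix generic exponents in this range. Each $P_\la(x(\mu))$, $\la,\mu\in\La_N$, is
meromorphic in $\log q$ with real Laurent coefficients. By \eqref{norm} it is
bounded for small imaginary $\log q$. So it has a real limit as $q\to1$, and the
limits satisfy Theorems~\ref{dual} and \ref{orth} with a positive weight. This is
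the level of the Racah polynomials in \cite{Tr,GI}.
\end{Remark}

\subsection{The Wilson inner product}

We drop \eqref{trunc} and take generic complex parameters with $|q|<1$. Let
$\mathbb T\subset\cX$ be the torus on which the variable entries in each row have
equal moduli. Put
\begin{equation}\label{wil}
\Delta_{\mathbb T}(x)=
\frac{\prod_{k=0}^\ell\prod_{\alpha\in\Sigma_k}(x_k^\alpha;q)_\infty}
{\prod_{k=1}^\ell\prod_{i,j}(x_{k-1,i}/x_{k,j};q)_\infty\,
\prod_i\bigl(q/(cx_{\ell,i}),\,q/(dx_{\ell,i});q\bigr)_\infty}.
\end{equation}
Assume that all arguments in the denominator have modulus less than $1$ on
$\mathbb T$. Let $I(g)$ be the integral of $g\Delta_{\mathbb T}$ over $\mathbb T$
for the normalized invariant measure.

\begin{Theorem}\label{torus}
For all $\la,\nu\in\La$ we have
$I(P_\la\bar P_\nu)=\delta_{\la\nu}\,I(1)/\tilde\rho(\la)$.
\end{Theorem}

\begin{proof}
Let $\phi(g)$ be the coefficient of $P_0$ in $g$. Under \eqref{trunc} with $N$
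large, $\phi(g)=\langle g,1\rangle/\langle1,1\rangle$. So
$\phi(P_\la\bar P_\nu)=\delta_{\la\nu}/\tilde\rho(\la)$ for infinitely many values
of $c$, and hence identically. It remains to prove that $I(P_\la)=0$ for
$\la\neq0$. By \eqref{bispa} this will follow from
\begin{equation}\label{stat}
I(\cD_{k,s}g)=(\cD_{k,s}1)\,I(g)\qquad(g\in\cP).
\end{equation}

By analyticity in the parameters, we may assume that the arguments in the
denominator of \eqref{wil} are very small. We can then shift contours by bounded
powers of $q$. The function \eqref{wil} is \eqref{Delta} with
$G(y)=1/(1/y;q)_\infty$, for which $G(y/q)=(1-1/y)G(y)$. So it satisfies
\eqref{bal} with bars on $\pi^\pm$, $A$ and $C$. Put
$I_k^\pm(F)=I(\sum_j\bar\pi^\pm_{k,j}F_j)$, for $F$ in $\cV_k$ and $\cV_{k-1}$
respectively. We follow these functionals through \eqref{mon}.

First, $\bar\pi^\pm_{k,j}=-\pi^\pm_{k,j}/\tau_k$, and \eqref{pf} at
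$w=0$ and $w=1/x_{k,j}$ gives $\sum_i\pi^-_{k,i}(R_k)_{ij}=\pi^+_{k,j}$. Hence
$I_k^-(R_kF)=I_k^-(\bar R_kF)=I_k^+(F)$, and $I_k^+(L_kF)=I_k^-(F)$.

Next, the first relation in \eqref{bal} and a shift of contours give
$I_k^+(E_k^{-1}F)=I_{k+1}^-(F)$, where the right side is taken with $\tau_k/q$
and $q\tau_{k+1}$. The poles of $\bar\pi^+_{k,j}$ are canceled by the numerator
of \eqref{wil}.

Finally, the $j$-th integrand in $I_\ell^+(K_\ell F-F)$ is holomorphic in a wide
annulus in $z=x_{\ell,j}/q$. By \eqref{bal} it is odd under $z\mapsto1/(tz)$, so
its integral vanishes. In the same way $I_1^-(K_0F)=I_1^-(F)$.

Thus $I_k^+(\cM_kF)=I_k^+(F)$ for $F\in\cV_k$. Since
$\sum_j\pi^+_{k,j}=1-\tau_k$, this shows that $I(\cD_{k,s}g)$ is a fixed multiple
of $I(g)$. Taking $g=1$ we obtain \eqref{stat}.
\end{proof}

\section{The polynomials of Gasper-Rahman and Koornwinder}\label{se6}

We adjoin square roots of the parameters, write $[y]=y+1/y$, and put
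$$(a',b',c',d')=\sqrt{t/q}\;(a,\,b,\,q/c,\,q/d).$$

\subsection{Gasper-Rahman and Tratnik polynomials}

Let $n=1$. Write $y_k=x_{k,2}/\sqrt{x_{k,1}x_{k,2}}$, $\epsilon_k=\tau_k^{-1/2}$
and $\la_j=\la_{j,2}$. Then $y_0=\sqrt{b/a}$, and $\cP$ is the algebra of
polynomials in $[y_1],\dots,[y_\ell]$. Let $p_m(y;\cdot,\cdot,\cdot,\cdot)$ be the
Askey-Wilson polynomial of degree $m$ in $[y]$.

\begin{Theorem}\label{GR}
For $n=1$ the polynomial $P_\la$ is a constant multiple of
\begin{equation}\label{GRf}
\prod_{j=1}^\ell p_{\la_j}\bigl(y_k;\ c'\chi_j,\ d'\chi_j,\
\epsilon_ky_{k-1},\ \epsilon_k/y_{k-1}\bigr),
\end{equation}
where $k=\ell+1-j$ and
$\chi_j=\epsilon_{k+1}\cdots\epsilon_\ell\,q^{\la_1+\dots+\la_{j-1}}$.
\end{Theorem}

\begin{proof}
The weight \eqref{wil} becomes
$$\frac{1}{(c'y_\ell^{\pm1},d'y_\ell^{\pm1};q)_\infty}\prod_{k=1}^\ell
\frac{(y_k^{\pm2};q)_\infty}{(\epsilon_ky_k^{\pm1}y_{k-1}^{\pm1};q)_\infty}.$$
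By \cite{GR1}, the products \eqref{GRf} have total degree $|\la|$ and are
orthogonal for this weight.

Each $[y_k]$ is an affine combination of the $h_{j,1}$. The operator
$\tilde D_{h_{j,1}}$ contains the matrix $\tilde K_\ell^{-1}$ once, so it changes
$|\la|$ by at most $1$. By \eqref{bispb} and a count of dimensions, the $P_\la$
with $|\la|\leq r$ span the polynomials of degree at most $r$. By
Theorem~\ref{torus}, the $P_\la$ with $|\la|=r$ have the same span as the
products \eqref{GRf} with $|\la|=r$. Put $f_j=\tilde\fp_{0,1}-\tilde\fp_{j,1}$.
Since $f_\ell(\xt(\la))$ depends only on $|\la|$, the product \eqref{GRf}
satisfies \eqref{bispa} for $f=f_\ell$.

In the integer case $T_0$ is the identity on $\Omega$, so
$S_r=T_r\cdots T_M\cdots T_r$. Hence $D_{f_j}$ acts only on the last $j$ blocks.
By continuation, $D_{f_j}/\at$ coincides with the corresponding operator for the
chain formed by the last $j$ links, with the row $x_{\ell-j}$ in place of
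$(a,b)$. The first $j$ factors of \eqref{GRf} form the product for that chain,
and the other factors do not involve its variables. So \eqref{GRf} satisfies
\eqref{bispa} for every $f_j$. These generate $\tilde\cP$, and
Theorem~\ref{main} completes the proof.
\end{proof}

Thus for $n=1$, Theorems~\ref{dual} and \ref{main} are the duality and
bispectrality theorems of \cite{Il}, whose limits as $q\to1$ are those of
\cite{GI}.

\subsection{Koornwinder polynomials}

Let $n$ and $\ell$ be arbitrary, and put $y_j=\sqrt{t/q}\,x_{\ell,2j}$ for
$1\leq j\leq n$. At the point $x(\mu)$ we have $y_j=b't^{n-j}q^{\ka_j}$, where
$\ka=\ka(\mu)$ is the partition with parts $\ka_j=\sum_k\sum_{i\geq2j}\mu_{k,i}$.
Let $Q_\ka\in\cP$ be the Koornwinder polynomial in $y_1,\dots,y_n$ with
parameters $(q,t;a',b',c',d')$, normalized by $Q_\ka(x(0))=1$.

\begin{Theorem}\label{Koo}
For all partitions $\ka$ with at most $n$ parts and all $\nu\in\La$,
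\begin{equation}\label{avg}
Q_\ka=\frac{\sum_{\ka(\la)=\ka}\tilde\rho(\la)P_\la}
{\sum_{\ka(\la)=\ka}\tilde\rho(\la)},\qquad
Q_{\ka(\nu)}\big|_{y_j=b't^{n-j}q^{\ka_j}}
=\frac{\sum_{\ka(\mu)=\ka}\rho(\mu)P_\nu(x(\mu))}{\sum_{\ka(\mu)=\ka}\rho(\mu)}.
\end{equation}
\end{Theorem}

\begin{proof}
Let $f=\sum_k(\tilde\psi_{k,1}+\tilde\psi_{k,-1})$. In the integer case
$D_f=\sum_i(Y_i+Y_i^{-1})$. By \eqref{top}, the invariant polynomials in the last
row correspond to polynomials in the sums $\sum_r[z_r^s]$. On these, by
\cite{No}, $\at q^{M-1}(D_f-f(\xt(0)))$ is Koornwinder's operator
$$\sum_{w}\frac{(1-aw)(1-bw)(1-cw)(1-dw)}{(1-w^2)(1-tw^2)}
\prod_{w'\neq w^{\pm1}}\frac{1-qww'}{1-ww'}\;(T_{t,w}-1).$$
Here $w$ and $w'$ run over the $z_r^{\pm1}$, and $T_{t,w}$ multiplies $w$ by $t$.
On $\Omega$, telescoping and \eqref{bdry} give
$$(1-av)(1-bv)\prod_{w'}\frac{1-qvw'}{1-vw'}
=(1-qv/a)(1-qv/b)\prod_{i=1}^{2n}\frac{1-vx_{\ell,i}}{1-qv/x_{\ell,i}}.$$
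Taking residues at $v=w$, we see that only the values $w=x_{\ell,j}/q$
contribute. For these, \eqref{top} shows that $T_{t,w}$ acts as
$E_{\ell,j}^{-1}$. The operator becomes
$$\frac{1-t^{-1}}{1-q}\sum_y
\frac{(1-y/a')(1-y/b')(1-y/c')(1-y/d')}{(1-y^2)(1-y^2/q)}
\prod_{y'\neq y^{\pm1}}\frac{1-yy'/t}{1-yy'}\;(T_{1/q,y}-1),$$
where $y$ and $y'$ run over the $y_j^{\pm1}$. Since
$\at q^{M-1}=1/(\tilde bt^n)$, this formula extends to generic $\tau_k$ by
continuation.

The last sum is Koornwinder's operator in $n$ variables with all parameters
inverted, and this inversion does not change $Q_\ka$. Its eigenvalue on $Q_\ka$
is $(\varepsilon_\ka-\varepsilon_0)/(\tilde b't^{n-1})$, where
$\varepsilon_\ka=\sum_j[\tilde b't^{n-j}q^{\ka_j}]$ and
$\tilde b'^2=a'b'c'd'/q$. By the dual of \eqref{top}, this means that
$D_fQ_\ka=f(\xt(\la))Q_\ka$ exactly when $\ka(\la)=\ka$. So $Q_\ka$ is a linear
combination of the $P_\la$ with $\ka(\la)=\ka$.

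It suffices to prove \eqref{avg} under \eqref{trunc}, for all large $N$. The
$Q_\ka$ with $\ka_1\leq N$ form a basis of the functions of $\ka(\mu)$
\cite{vDS}, and by the above it is orthogonal. The denominators in \eqref{avg}
are nonzero by Proposition~\ref{pos}. The last expression in \eqref{avg} is the
orthogonal projection of $P_\nu$ onto the functions of $\ka(\mu)$. It is
therefore a multiple of $Q_{\ka(\nu)}$, and it equals $1$ at $\ka=0$. This proves
the second formula. It follows that $\langle Q_\ka,P_\la\rangle$ is the same for
all $\la$ with $\ka(\la)=\ka$. Now \eqref{norm} and evaluation at $x(0)$ give the
first formula.
\end{proof}

In particular, averaging \eqref{1.2} over both indices returns the duality of the
Koornwinder polynomials. This is not an independent proof of it, since we have
used Theorem~\ref{sahi}.

\appendix
\section{Explicit formulas for the chain $C_1\times C_2$}

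Let $n=2$ and $\ell=1$. There are three variables $u,y_1,y_2$, with
$$x_0=(a,\ q^{1/2}u,\ q^{1/2}/u,\ b),\qquad
x_1=\sqrt{q/t}\;(1/y_1,\ y_1,\ 1/y_2,\ y_2).$$
For $\mu=(\mu_2,\mu_3,\mu_4)$ the point $x(\mu)$ is given by
$$y_2=b'q^{\mu_4},\qquad u=b't^{1/2}q^{\mu_3+\mu_4},\qquad
y_1=b'tq^{\mu_2+\mu_3+\mu_4}.$$
The weight \eqref{wil} is
$$\frac{(u^{\pm2},\,y_1^{\pm2},\,y_2^{\pm2},\,y_1^{\pm1}y_2^{\pm1};q)_\infty}
{\prod_{j=1}^2(t^{1/2}u^{\pm1}y_j^{\pm1},\,a'y_j^{\pm1},\,b'y_j^{\pm1},\,
c'y_j^{\pm1},\,d'y_j^{\pm1};q)_\infty},$$
and $\cM_1=K_1L_1K_0\bar R_1$. From \eqref{Dks} one finds that $\cF h_{1,1}$ is
supported at $0$ and $(1,0,0)$. This gives
\begin{equation*}
\begin{split}
P_{(1,0,0)}=1+{}&\frac{b't\,(1-a'b'c'd't^2)}{(1-a'b't)(1-b'c't)(1-b'd't)}\\
&\times\Bigl([y_1]+[y_2]-t^{1/2}[u]-b'-\frac1{b't}\Bigr).
\end{split}
\end{equation*}
For fixed $y_1,y_2$ the weight is an Askey-Wilson weight in $u$, for which the
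mean of $[u]$ is $t^{1/2}([y_1]+[y_2])/(1+t)$. Substituting this mean we obtain
the Koornwinder polynomial $Q_{(1,0)}$.

\end{document}
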